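# Two draws are universal: laws of large numbers for multi-drawing Pólya urns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Pólya urn with a positive replacement matrix converges to its Perron eigenvector. Lasmar, Mailler and Selmi raised the problem of characterising the multi-drawing urns that likewise have a deterministic limit, and Mailler and Steiner gave a checkable sufficient condition. We show that no effective characterisation exists. The property is $\Pi^0_3$-complete, already for balanced, strictly positive, two-drawing urns with a fixed number of colours and a unique fixed point. We also determine which laws of large numbers occur. Such urns can be made to follow any computable path, almost surely and from every initial composition, once uniqueness of the fixed point is dropped. Their deterministic limiting proportions are exactly the limit-computable numbers in $(0,1)$.

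## 1. Introduction

### The model

Let $\Delta$ be the probability simplex in $\mathbb R^d$. A **positive urn** is a family of vectors $R(i,j)=R(j,i)\in\mathbb Z^d$, $1\le i,j\le d$, with strictly positive entries and a common coordinate sum $\sigma$.

The urn starts from an arbitrary nonempty composition $U_0$. At each step we draw two balls, of colours $i,j$ say, return them, and add the balls $R(i,j)$. The draw may be with replacement or, if there are at least two balls, without. Let $Z_n\in\Delta$ be the vector of proportions at time $n$.

Put $r=R/\sigma$ and $r(z,z)=\sum_{i,j} z_iz_j\,r(i,j)$. A *fixed point* is a solution of $r(z,z)=z$ in $\Delta$. The urn is **ergodic** if there is a $z^*$ such that $Z_n\to z^*$ almost surely for every $U_0$.

### Previous results

With one draw, positivity implies ergodicity (Athreya and Karlin [1]), and for a balanced integer matrix the limit is rational.

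With several draws, Kuba and Mahmoud [10] treated affine two-colour urns. Lasmar, Mailler and Selmi [12] proved convergence for balanced two-colour urns and gave a sufficient condition for any number of colours. They call ergodic urns *irreducible*, and write of the others: "we are not yet able to give a nice characterisation of those cases in terms of the replacement function". Mailler and Steiner [13] proved convergence in probability under a checkable condition which makes $z\mapsto r(z,z)$ an $\ell^1$-contraction.

Some obstructions were known. Positive tensors can have several fixed points [6], a two-drawing rock–paper–scissors urn fails to converge [11], and urns with general smooth urn functions can cycle [3].

There are related results for other models. Large-population protocols with finitely many equilibria compute exactly the algebraic numbers in $[0,1]$ [4, 8]. Transcendental limits have been obtained there from prescribed initial proportions [8]. Korda [9] proved that Lyapunov stability of polynomial vector fields is undecidable, and Shevchenko, Liu and Liu [17] proved that global asymptotic stability of homogeneous fields is $\Sigma^0_1$-complete. These two theorems concern all trajectories of a deterministic flow, including exceptional ones that an urn need never see.

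### Results

A *rational initial value problem* is an equation $Y'=P(Y)$ in which the polynomial field $P$ has rational coefficients and $Y(0)$ is rational.

**Theorem 1 (universality).** *Let $Y$ be a bounded solution on $[0,\infty)$ of a rational initial value problem. Let $\Gamma$ consist of $j$ of its coordinates, and let $B\subset\mathbb R^j$ be a compact set containing the range of $\Gamma$. There are a positive urn, a rational linear map $L$, and a continuous map $\Psi:B\to\Delta$ with $L\Psi=\mathrm{id}$, such that for every $U_0$,*
$$Z_n-\Psi\big(\Gamma(\log\log n)\big)\longrightarrow0\qquad\text{almost surely.}$$

For example, some positive urn satisfies $LZ_n=\sin(\log\log n)+o(1)$ almost surely, with no random phase. Another follows one prescribed trajectory of the Lorenz system, whatever its initial composition.

A real number is *limit-computable* if it is the limit of a computable sequence of rationals. Examples are $1/\pi$ and Chaitin's non-computable constant $\Omega$.

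**Theorem 2 (the possible laws of large numbers).**

*(a) Let $(a_i)_{i\ge0}$ be a computable sequence in $([0,1]\cap\mathbb Q)^j$, with piecewise linear interpolation $a(\cdot)$. There are a positive urn, maps $L,\Psi$ as above, and a deterministic sequence $s_n\uparrow\infty$ with $s_{n+1}-s_n\to0$, such that $Z_n-\Psi(a(s_n))\to0$ almost surely for every $U_0$.*

*(b) A number $\alpha\in(0,1)$ is the limiting proportion of a set of colours in an ergodic positive urn if and only if it is limit-computable.*

Part (a) has an immediate converse. If $Z_n-z_n\to0$ in probability with $z_n$ deterministic, then $z_n-\mathbb EZ_n\to0$, and $(\mathbb EZ_n)$ is a computable rational sequence. So, up to an embedding and a change of time, computability is the only constraint on a law of large numbers.

**Theorem 3 (there is no criterion).** *For every sufficiently large fixed $d$, the set of ergodic positive $d$-colour urns with exactly one fixed point is $\Pi^0_3$-complete. The non-ergodic urns produced by the reduction also have exactly one fixed point, and almost surely fail to converge, for every $U_0$.*

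Thus no algorithm decides ergodicity, even with an oracle for the halting problem. Neither ergodicity nor its failure has a complete system of checkable certificates. The definition of ergodicity is itself a $\Pi^0_3$ statement, so no characterisation has lower logical complexity.

In all three theorems the $\ell^1$-Lipschitz constant of $z\mapsto r(z,z)$ can be made at most $1+\kappa$, for any prescribed $\kappa>0$. These phenomena therefore begin immediately beyond the contraction regime. The number of colours in our constructions is very large, and we do not estimate it.

Section 2 shows that any inward-pointing polynomial flow is realised by a positive urn, and that the noise selects a generic orbit. Sections 3 and 4 build a flow whose generic orbits all reproduce one prescribed trajectory. Sections 5 and 6 add computation. Auxiliary notation is local to each section.

## 2. Polynomial flows as urns

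A polynomial field $V$ on $\mathbb R^k$ with rational coefficients is *inward* on the cube $[-\ell,\ell]^k$, with $\ell$ rational, if $x_iV_i(x)<0$ on the faces $|x_i|=\ell$. A family of such fields is *uniform* if $k$ and $\ell$ are fixed, the degrees and coefficients are bounded, and $x_iV_i\le-c$ on these faces for a common $c>0$.

A solution of $\dot x=V(x)$ on $[t_0,\infty)$ is **generic** if the coordinates of $x(t_0)$ are algebraically independent over $\mathbb Q$.

**Theorem 4.** *Let $V$ be inward. For every sufficiently small rational $\tau>0$ there are a positive urn, a rational linear map $L:\mathbb R^d\to\mathbb R^k$ and a continuous map $\Psi:\mathbb R^k\to\Delta$ with the following properties.*

*(a) For every $U_0$, almost surely there is a bounded generic solution $x$ with $LZ_n-x(\tau\log n)\to0$.*

*(b) Almost surely on the event $V(x(t))\to0$, also $Z_n-\Psi(x(\tau\log n))\to0$.*

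*(c) Every fixed point is $\Psi(x)$ for some zero $x$ of $V$. Every zero $x$ in the cube satisfies $L\Psi(x)=x$.*

*(d) For a uniform family, $d$, $L$ and the bound on $\tau$ can be fixed, and the urn is computable from $(V,\tau)$. Any larger $d$ also works.*

We construct the rational rule $r$. Any $\sigma$ that clears its denominators may be used. By scaling, assume $\ell=1$.

### Step 1. A quadratic flow on arrays

Take $m\ge\deg V$, and put $\Omega=\{\pm1\}^{k\times m}$ and $N=km$. For $\omega\in\Omega$, let $X(\omega)\in[-1,1]^k$ be the vector of row averages.

Define $\widehat V(\omega)$ by replacing each monomial $x_{i_1}\cdots x_{i_q}$ of $V$ by the average of $\omega_{i_1l_1}\cdots\omega_{i_ql_q}$ over distinct $l_1,\dots,l_q$. Then $\widehat V=V\circ X+O(1/m)$. Fix $m$ so large that $X_i\widehat V_i<0$ whenever $|X_i|=1$. For all small rational $\varepsilon>0$, the function
$$G=X+\varepsilon\widehat V$$
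then takes values in $(-1,1)^k$. Extend $X$, $\widehat V$ and $G$ to signed measures on $\Omega$ by integration.

Let $\nu_x$ be the product measure whose entries in row $i$ have mean $x_i$. It is a polynomial in $x$, so it is defined as a signed measure for all $x\in\mathbb R^k$. We have $X\nu_x=x$ and $\widehat V\nu_x=V(x)$.

For $a\in[-1,1]^k$, let $T_a$ be the Markov operator that picks a uniform site $(i,l)$ and resamples it with mean $a_i$. It is affine in $a$. For a signed measure $\mu$ of mass one,
$$X(T_a\mu-\mu)=\frac{a-X\mu}{N},\qquad T_a\nu_x-\nu_x=\frac{D\nu_x\,(a-x)}N. \tag{1}$$

Consider the equation
$$\dot\mu=Q(\mu)-\mu,\qquad Q(\mu)=T_{G\mu}\,\mu, \tag{2}$$
and the defect $\eta(\mu)=\mu-\nu_{X\mu}$. By (1), along solutions,
$$\frac{d}{dt}X\mu=\frac\varepsilon N\big(V(X\mu)+\widehat V\eta\big),\qquad \dot\eta=(T_{G\mu}-I)\eta. \tag{3}$$

### Step 2. Making the rule positive

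Let $\mathcal P$ be the set of probability measures on $\Omega$. Let $\mathcal B$ be the convex hull of the measures $\delta_\omega-\delta_{\omega'}$, where $\omega,\omega'$ differ at exactly one site. It is the unit ball of a norm $\|\cdot\|$ on measures of mass zero. Resampling the differing site removes the difference, and resampling any other site preserves adjacency. Hence
$$T_a\mathcal B\subset(1-1/N)\mathcal B\qquad(a\in[-1,1]^k). \tag{4}$$

For $a\in\{\pm1\}^k$ put
$$c_a(\mu)=\int\prod_i\frac{1+a_iG_i}2\,d\mu .$$
These functions are positive on $\mathcal P$. For $\mu$ of mass one they satisfy $\sum_ac_a(\mu)=1$ and $\sum_ac_a(\mu)a=G\mu$. Choose a rational $\varepsilon'\in(0,\varepsilon]$ such that they remain positive on the polytope
$$\Pi=\mathcal P+\varepsilon'\mathcal B .$$
Then $G\Pi\subset[-1,1]^k$. We may also assume $X\Pi\subset[-\frac32,\frac32]^k$. By (4), each $T_a$ maps $\Pi$ into its interior in the space of measures of mass one. In particular $Q(\Pi)\subset\Pi$, so (2) defines a semiflow $\Phi_t$ on $\Pi$.

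Write $\Pi=\operatorname{conv}(p_1,\dots,p_d)$, where the $p_i$ are the sums of a point mass and $\varepsilon'$ times a generator of $\mathcal B$. Repetitions are allowed. These points are the colours. For $z\in\Delta$ write $\bar z=\sum z_ip_i$.

A rational interior point of $\Pi$ is a strictly positive rational convex combination of all the $p_i$. Hence there are strictly positive rational column-stochastic matrices $M_a$ with $\overline{M_az}=T_a\bar z$. Put $M(\mu)=\sum_ac_a(\mu)M_a$. For rational $\kappa\in(0,\frac12)$ define
$$r(i,j)=(1-\kappa)\frac{e_i+e_j}2+\kappa\,\frac{M(p_j)e_i+M(p_i)e_j}2,\qquad Lz=X\bar z,\qquad \tau=\frac{\kappa\varepsilon}N. \tag{5}$$
This is a positive urn, and $z\mapsto r(z,z)$ is $(1+\kappa)$-Lipschitz in $\ell^1$. Its drift is
$$h(z)=r(z,z)-z=\kappa\big(M(\bar z)z-z\big).$$
The map $z\mapsto\bar z$ carries the flow of $h$ to $\Phi_{\kappa t}$.

### Step 3. An exact projection onto the flow of $V$

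In this step the constants $C$ do not depend on $\varepsilon$. Let $\widetilde V$ be smooth and compactly supported, and equal to $V$ on $[-2,2]^k$. Let $\varphi_t$ be the flow of $(\varepsilon/N)\widetilde V$. Its spatial derivatives of orders one to three are bounded by $Ce^{C\varepsilon|t|}$.

For a generator $v$ of $\mathcal B$ and $\mu\in\Pi$,
$$DQ(\mu)v=T_{G\mu}v+\sum_i(G_iv)\,\partial_{a_i}T_a\,\mu .$$
Here $\sum_i|G_iv|\le2/m+C\varepsilon$ and $\|\partial_{a_i}T_a\mu\|\le m/(2N)+C\varepsilon$. With (4), this gives $\|DQ\|\le1+C\varepsilon$ on $\Pi$. The variational equations therefore yield
$$\|D\Phi_t\|\le e^{C\varepsilon t},\qquad \|D^2\Phi_t\|\le Cte^{C\varepsilon t}.$$

By (4), the linear equation for $\eta$ in (3) contracts at rate $1/N$. Differentiating it twice in the initial point and using variation of constants, we get
$$\|\eta(\Phi_t\mu)\|\le e^{-t/N}\|\eta(\mu)\|,\qquad \|\eta\circ\Phi_t\|_{C^2(\Pi)}\le C(1+t)^2e^{-t/N+C\varepsilon t}. \tag{6}$$

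By (3),
$$\frac d{dt}\varphi_{-t}(X\Phi_t\mu)=\frac\varepsilon N\,D\varphi_{-t}(X\Phi_t\mu)\,\widehat V\eta(\Phi_t\mu).$$
For small $\varepsilon$, the right side has $C^2(\Pi)$-norm at most $C\varepsilon e^{-t/(2N)}$. Thus
$$\pi=\lim_{t\to\infty}\varphi_{-t}\circ X\circ\Phi_t$$
exists in $C^2(\Pi)$, and satisfies
$$\pi\circ\Phi_t=\varphi_t\circ\pi,\qquad\|\pi-X\|_{C^2}\le C\varepsilon,\qquad|\pi(\mu)-X\mu|\le C\|\eta(\mu)\|. \tag{7}$$

Since $X$ maps the measures of mass zero onto $\mathbb R^k$, we can now fix $\varepsilon$ so small that $D\pi$ is onto everywhere on $\Pi$. Put $\varpi(z)=\pi(\bar z)$. Then $D\varpi$ maps the tangent space of $\Delta$ onto $\mathbb R^k$ at every point, and
$$D\varpi\,h=\tau\,\widetilde V\circ\varpi. \tag{8}$$

### Step 4. The urn follows an orbit

Fix $U_0$, and let $(\mathcal F_n)$ be the natural filtration. For either sampling scheme,
$$Z_{n+1}-Z_n=\frac{h(Z_n)+W_{n+1}}n+O(n^{-2}),$$
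where $W_{n+1}$ is the added vector $r(i,j)$ minus its conditional mean.

We use the standard limit set theorem for such recursions [2, §§4–5]: *if $h$ is Lipschitz and the process and its martingale differences are bounded, then almost surely every limit point of $(Z_n)$ lies on a complete orbit of $h$, defined for all $t\in\mathbb R$, that consists of limit points.*

By (6), $\eta(\bar z)=0$ on every complete orbit in $\Delta$. So (7) gives
$$LZ_n-\varpi(Z_n)\to0\quad\text{almost surely.} \tag{9}$$

Put $\zeta_{n+1}=D\varpi(Z_n)W_{n+1}$. By positivity, beyond a deterministic time each pair $(i,i)$ is drawn with conditional probability bounded below. The vectors $r(i,i)$ are linearly independent, since they are the columns of $(1-\kappa)I$ plus $\kappa$ times a stochastic matrix. As $D\varpi$ is onto and $\Delta$ is compact, there is a constant $c>0$ with
$$\operatorname{Cov}(\zeta_{n+1}\mid\mathcal F_n)\ge cI \tag{10}$$
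beyond that time.

Let $\psi_t$ be the flow of $\tau\widetilde V$ and let $\beta=1/100$. For small $\tau$, the first two spatial derivatives of $\psi_t$ are $O(e^{\beta|t|})$. Define
$$\xi_n=\psi_{-\log n}(\varpi(Z_n)),\qquad J_n(x)=\big(D\psi_{\log n}(x)\big)^{-1}.$$
The $\xi_n$ are uniformly bounded. Both $J_n$ and $J_n^{-1}$ are $O(n^\beta)$, and $J_n$ has Lipschitz constant $O(n^{2\beta})$. In Taylor's formula the drift cancels by (8), leaving
$$\xi_{n+1}-\xi_n=n^{-1}J_n(\xi_n)\zeta_{n+1}+O(n^{-2+\beta}). \tag{11}$$

By $L^2$ martingale convergence, $\sum n^{1/4}(\xi_{n+1}-\xi_n)$ converges almost surely. By summation by parts, $\xi_n=\xi+o(n^{-1/4})$ for some random $\xi$. With (9), this gives
$$LZ_n-\psi_{\log n}(\xi)\to0\quad\text{almost surely.} \tag{12}$$
From (11) we also get $\mathbb E[|\xi_i-\xi_n|^2\mid\mathcal F_n]\le Cn^{-1+2\beta}$ for $n\le i\le\infty$, where $\xi_\infty=\xi$.

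### Step 5. The orbit is generic

Shadowing arguments like Step 4 are classical [2, §8]. The next argument is in the spirit of Pemantle's non-convergence theorem [15].

Let $f$ be a polynomial. Expand $f$ at $\xi_n$, and replace $J_i(\xi_i)$ by $J_i(\xi_n)$ in (11). The last estimate of Step 4 gives
$$f(\xi)=f(\xi_n)+S_n+\rho_n,\qquad\mathbb E[|\rho_n|\mid\mathcal F_n]\le Cn^{-1+3\beta},$$
where
$$S_n=\sum_{i\ge n}\langle u_i,\zeta_{i+1}\rangle,\qquad u_i=i^{-1}J_i(\xi_n)^{\mathsf T}\nabla f(\xi_n).$$
The $u_i$ are $\mathcal F_n$-measurable, and
$$A_n^2:=\sum_{i\ge n}|u_i|^2\ge c\,|\nabla f(\xi_n)|^2n^{-1-2\beta}.$$

Conditionally on $\mathcal F_n$, the variable $S_n$ is centred. Its second moment is at least $cA_n^2$ by (10), and its fourth moment is at most $CA_n^4$ by Burkholder's inequality. The Paley–Zygmund inequality for $(f(\xi_n)+S_n)^2$ gives a constant $c'>0$ with
$$\mathbb P\big(|f(\xi_n)+S_n|\ge c'A_n\mid\mathcal F_n\big)\ge c'.$$
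Applying Markov's inequality to $\rho_n$, we obtain, whenever $\nabla f(\xi_n)\neq0$,
$$\mathbb P\big(f(\xi)\ne0\mid\mathcal F_n\big)\ge c'-\frac{Cn^{-1/2+4\beta}}{|\nabla f(\xi_n)|}.$$

By Lévy's zero–one law, $f(\xi)\ne0$ almost surely on $\{\nabla f(\xi)\ne0\}$. By induction on the degree, $f(\xi)\neq0$ almost surely for every nonzero polynomial $f$. So $\xi$ almost surely has algebraically independent coordinates. Replacing $\log n$ by $\log n-T$ in the definitions of $\xi_n$ and $J_n$ proves the same for $\psi_T(\xi)$, for every integer $T$.

By (12), the curve $x(t)=\psi_{t/\tau}(\xi)$ eventually stays in $[-2,2]^k$, where $\widetilde V=V$. Taking $t_0=\tau T$ with $T$ large proves (a).

### Step 6. The whole composition

When $\nu_x\in\Pi$, let $\Psi(x)$ be the stationary vector of the positive matrix $M(\nu_x)$. This defines a continuous map on a compact set containing the cube. Extend it continuously to a map $\mathbb R^k\to\Delta$.

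On a complete orbit in $\Delta$ we have $\bar z=\nu_x$, where $x=Lz$ and $\dot x=\tau V(x)$. If $V(Lz)=0$ along the orbit, then $x$ is constant and $\dot z=\kappa(M(\nu_x)-I)z$. The only complete solution of this equation in $\Delta$ is $z\equiv\Psi(x)$.

Applying this to the limit set proves (b). Applying it to a constant orbit proves the first part of (c). If $x$ is a zero of $V$ in the cube, then $G\nu_x=x$, so $\overline{\Psi(x)}$ is fixed by $T_x$. Now (1) gives $L\Psi(x)=x$.

For a uniform family, all the estimates are uniform, so $m,\varepsilon,\varepsilon'$ and the matrices $M_a$ can be fixed once. Formula (5) is then explicit in $(V,\tau)$. This proves (d). ∎

## 3. A flow that forgets its initial condition

Theorem 4 gives no control over the initial point beyond genericity. We therefore build a system that repeatedly resets itself and reruns a given trajectory for longer and longer. Alternating phases go back to Branicky [5]. Restarts, superlinear relaxation and the projective lift used below also appear in Korda [9].

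Let $y^*$ be a bounded solution of a rational initial value problem $y'=P(y)$, $y(0)=y^0$. Assume that its first coordinate is a timer: $P_1(y)=-y_1$ and $y_1^0=1$. Let $D=\deg P$, let $g$ be a rational polynomial map, and let $\lambda\in(0,1]$ be rational.

Define a polynomial system $x'=H(x)$ in the variables $x=(\theta,c_1,c_2,a_1,b_1,a_2,b_2,y,q)$ by
$$
\begin{aligned}
&\theta'=1,\qquad c_1'=-c_2,\qquad c_2'=c_1,\\
&a_i'=a_ib_i^2F_i',\qquad b_i'=-a_i^2b_iF_i'\qquad(i=1,2),\\
&y'=a_1^2\,\theta(\theta y_1-\lambda)P(y)-a_2^2(1+\theta^2)\big(1+|y-y^0|^{2D}\big)(y-y^0),\\
&q'=a_1^2(1+|q|^2)\big(g(y)-q\big).
\end{aligned}
$$
Here $F_1=\theta(c_1^2-3c_2^2)$ and $F_2=\theta(c_2^2-3c_1^2)$, and $F_i'$ is the polynomial obtained by differentiating $F_i$ using the first line. We use $\theta$ as the time variable.

**Lemma 5.** *Every solution with $(c_1,c_2)\ne0$ and $a_1b_1a_2b_2\ne0$ initially exists for all later times. All its coordinates except $\theta$ are bounded, and*
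$$q(\theta)-g\big(y^*(\log(\theta/\lambda))\big)\to0 .$$

*Proof.* Constants may depend on the solution. Call a quantity *negligible* if it is $O(e^{-c\theta})$ for some $c>0$.

**Gates.** The sum $A_i=a_i^2+b_i^2$ is constant, and $(\log(a_i^2/b_i^2))'=2A_iF_i'$. So
$$a_i^2=\frac{A_i}{1+C_ie^{-2A_iF_i}}\qquad\text{with }C_i>0.$$
For an angle $\phi=\theta+\text{const}$, we have
$$F_{1}=\theta(c_1^2+c_2^2)(2\cos2\phi-1),\qquad F_{2}=\theta(c_1^2+c_2^2)(-2\cos2\phi-1).$$

Large times therefore split into alternating intervals of length $\pi/2$. On *run* intervals, where $\cos2\phi\ge0$, the gate $a_2^2$ is negligible. On *reset* intervals, where $\cos2\phi\le0$, the gate $a_1^2$ is negligible. On the *core* $|\cos2\phi|\ge\frac12$ of either kind of interval, the other gate is bounded below.

**Existence.** Put $\rho=|y-y^0|$. Then
$$\rho'\le(1+\theta^2)(1+\rho^{2D})(Ca_1^2-a_2^2\rho). \tag{13}$$
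On compact time intervals $a_2^2$ is bounded below, so $y$ cannot blow up. Also $|q|$ decreases whenever $|q|>|g(y)|$. Hence the solution is global.

**Reset.** On the core of a reset interval, (13) gives $\rho'\le-c\theta^2(\rho+\rho^{2D+1})$ as long as $\rho$ exceeds a negligible threshold. From any starting value, $\rho$ reaches this threshold in time $O(1/\theta)$. By (13) it stays negligible until the interval ends. So every late run starts at a negligible distance from $y^0$.

**Run.** Consider a late run starting at $\theta_1$, and put
$$s(\theta)=\int_{\theta_1}^\theta a_1^2\,\vartheta(\vartheta y_1-\lambda)\,d\vartheta .$$
As long as $\theta y_1\ge\lambda$ and $|y|\le\sup|y^*|+1$, we have $s'\ge0$ and $y'=s'P(y)+\text{negligible}$. The first coordinate then gives
$$s=-\log y_1+\text{negligible}\le\log(\theta/\lambda)+1.$$
In Gronwall's inequality, errors are thus amplified by at most $e^{Cs}=O(\theta^{C})$. So $y-y^*(s)$ is negligible, and the bound on $|y|$ is never reached. Nor is $\theta y_1=\lambda$ reached, since at such a time $(\theta y_1)'=\lambda/\theta+\text{negligible}>0$.

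These estimates therefore hold on the whole run. Together with (13), they show that $y$ is bounded, and hence so is $q$.

The gap $\delta=\theta-\lambda/y_1\in[0,\theta]$ satisfies $\delta'=1-\lambda a_1^2\theta\delta+\text{negligible}$. Therefore
$$\delta\le\theta_1\exp\Big(-\lambda\theta_1\int_{\theta_1}^\theta a_1^2\Big)+2.$$
Once $\int_{\theta_1}^\theta a_1^2\ge\theta_1^{-1/2}$, we have $\delta\le3$, and so $s=\log(\theta/\lambda)+O(1/\theta)$. Since $y^*$ is Lipschitz,
$$\int_{\theta_1}^{\theta_1+\pi}a_1^2\,\big|y-y^*(\log(\theta/\lambda))\big|\,d\theta=O(\theta_1^{-1/2}). \tag{14}$$

**Output.** The error $e=|q-g(y^*(\log(\theta/\lambda)))|$ satisfies
$$e'\le-a_1^2e+Ca_1^2\big|y-y^*(\log(\theta/\lambda))\big|+C/\theta .$$
Over each period, $\int a_1^2$ is bounded below. By (14), the integral of the last two terms over a period tends to zero. Hence $e\to0$. ∎

### Shrinking the system to a point

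Let $Y$ be any bounded solution of a rational initial value problem, and let $g$ be a rational polynomial map of its coordinates. Apply the construction to $y^*(s)=(e^{-s},Y(Ms))$, where $M$ is a positive integer. The degree of $H$ does not depend on $M$. So we may fix an even $p\ge\deg H$ and then set
$$M=2p+2,\qquad E=2p+4,\qquad\tau=E\lambda^M/M^2 .$$

Introduce homogeneous coordinates $w=(w_0,\tilde w)$, with $x=\tilde w/w_0$. Put $W(w)=(0,\,w_0^{p+1}H(\tilde w/w_0))$, and consider the polynomial system
$$\dot w=-|w|^Ew+|w|^2W-\langle w,W\rangle w. \tag{15}$$
Let $\gamma=|w|^2w_0^p$. The product of $\gamma$ with any polynomial in $x$ of degree at most $p$ is a homogeneous polynomial in $w$ of degree $p+2$.

**Lemma 6.** *If all coordinates of $w$ are initially nonzero, then $\dot x=\gamma H(x)$. Moreover, as $t\to\infty$,*
$$w\to0,\qquad\theta^M\sim M^2t/E,\qquad q-g\big(Y(\log(t/\tau))\big)\to0 .$$

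*Proof.* The hyperplane $w_0=0$ is invariant, so $w_0$ never vanishes. Differentiating $\tilde w/w_0$ gives $\dot x=\gamma H(x)$.

The sum of the last two terms in (15) is orthogonal to $w$. Hence $|w|^{-E}=Et+\text{const}$, and
$$\dot\theta=\gamma=(Et+\text{const})^{-1/2}(1+|x|^2)^{-p/2}.$$
If $\theta$ stayed bounded, then so would $x$ by Lemma 5, contradicting this formula. So $\theta\to\infty$, and $|x|\sim\theta$ by Lemma 5.

Integrating $\theta^p\dot\theta\sim(Et)^{-1/2}$ gives $\theta^M\sim M^2t/E$. Thus $M\log(\theta/\lambda)=\log(t/\tau)+o(1)$, and Lemma 5 completes the proof. ∎

## 4. Proof of Theorem 1

The variables $w$ tend to zero, so the output $q$ must be copied to variables of order one.

Choose an integer $K$ such that $B$ lies within distance $K/2$ of $\Gamma(0)$, and put $u=(\Gamma-\Gamma(0))/K$. Adjoin to $Y$ the bounded coordinate $\rho=(1-|u|^2)^{-1/2}$. It solves $\rho'=\rho^3\langle u,u'\rangle$ with $\rho(0)=1$, so we still have a rational initial value problem. Take $g=\rho u$. Then
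$$\frac{(1,g)}{|(1,g)|}=\big(\sqrt{1-|u|^2},\,u\big).$$

With the notation of Section 3, put $h=(1,q)$ and $f=(0,a_1^2(g(y)-q))$, so that $\dot h=\gamma|h|^2f$. Let $A$ be the skew-symmetric map $Av=\langle h,v\rangle f-\langle f,v\rangle h$. Then $\hat h=h/|h|$ satisfies $d\hat h/dt=\gamma A\hat h$.

Add a variable $v\in\mathbb R^{1+j}$ with
$$\dot v=(1-|v|^E)v+\gamma\big(Av+|v|^2h-\langle v,h\rangle v\big). \tag{16}$$
Equations (15) and (16) define a rational polynomial field $V(w,v)$. It equals $(-|w|^Ew,\,-|v|^Ev)$ plus terms of degree at most $p+4<E+1$. Hence it is inward on a large cube, and the fields with $\lambda\in(0,1]$ form a uniform family. Choose $\lambda$ so small that Theorem 4 applies with $\tau=E\lambda^M/M^2$.

Consider a generic solution. Lemma 6 applies, and $v$ is initially nonzero and not parallel to $h$. We have $d|v|/dt=(1-|v|^E)|v|$, so $|v|\to1$. As $A$ is skew-symmetric, $\chi=\langle v/|v|,\hat h\rangle$ satisfies
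$$\dot\chi=\gamma\,|v|\,|h|\,(1-\chi^2).$$
Since $\chi>-1$ initially and $\int\gamma\,dt=\infty$, we get $\chi\to1$.

For $b\in B$ write $u_b=(b-\Gamma(0))/K$ and define
$$\Xi(b)=\Big(0,\big(\sqrt{1-|u_b|^2},\,u_b\big)\Big).$$
Each $\Xi(b)$ is a zero of $V$ in the cube. We have shown that every generic solution satisfies
$$(w,v)(t)-\Xi\big(\Gamma(\log(t/\tau))\big)\to0.$$

Let $L_0,\Psi_0$ be the maps given by Theorem 4. Part (b), at $t=\tau\log n$, gives the claimed convergence with $\Psi=\Psi_0\circ\Xi$. By part (c), $L_0\Psi=\Xi$. Finally, $b$ is a rational affine function of $\Xi(b)$, and affine maps on $\Delta$ are restrictions of linear maps. This gives $L$. ∎

## 5. Computable paths

Simulating machines by polynomial initial value problems is well known [7]. We prove the version we need, which has rational data and a uniform bound.

**Lemma 7.** *Fix $j$. There are a rational polynomial field $P$ and a constant $C$ with the following property. From a program for a sequence $(a_i)$ in $([0,1]\cap\mathbb Q)^j$ one can compute a rational initial value whose solution is bounded by $C$. A fixed set $\Gamma$ of $j$ coordinates satisfies $\Gamma(0)=0$ and*
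$$\Gamma(s)-a(\iota(s))\to0,$$
*for some nondecreasing, unbounded, Lipschitz function $\iota$.*

*Proof.* **The machine.** Put $\iota_0=0$, and $\iota_l=i+(l-2^i)/2^i$ for $2^i\le l\le2^{i+1}$. Let $n(l)=\lfloor l\,a(\iota_l)\rfloor$, coordinatewise. Then $|n(l+1)-n(l)|_\infty\le4$.

Counter machines compute all computable functions [14]. So there is one counter machine which, given the program in an input counter, works in rounds $l=0,1,\dots$ as follows. It computes $n(l+1)$ in scratch counters. It moves $j$ output counters monotonically from $n(l)$ to $n(l+1)$. It then raises a counter $z_0$ from $l$ to $l+1$.

Encode the control state by further counters with values $0$ and $1$. The configurations then obey
$$z^{m+1}=z^m+F(\chi(z^m)),\qquad\chi_i(z)=\mathbf 1_{z_i\ge1},$$
where $F$ is a fixed multi-affine map with integer coefficients.

**The equation.** For a large integer $K$ put
$$g_\pm=e^{Kt(\pm2\sin t-1)},\qquad h_i=\big(1+e^{Kt(1-2\beta_i)}\big)^{-1},$$
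and solve
$$\dot\alpha=g_+\big(\beta+F(h)-\alpha\big),\qquad\dot\beta=g_-(\alpha-\beta),\qquad\alpha(0)=\beta(0)=z^0.$$
Subtracting the two equations shows that $|\alpha-\beta|_\infty$ never exceeds the maximum of $|F|_\infty$ on the unit cube. So the solution is global. The implied constants below depend only on $F$. Put
$$\epsilon_m=e^{-K(m+1)/2}+\int_{2\pi m}^{2\pi(m+1)}e^{-Kt}\,dt,\qquad\text{so that}\quad\sum_m\epsilon_m=O(1/K).$$

Suppose that $|\beta(2\pi m)-z^m|_\infty\le\frac18$. In the next half-period $g_-\le e^{-Kt}$, so $\beta$ moves by $O(\epsilon_m)$ and stays within $\frac14$ of $z^m$. From the start of the middle third of this half-period we have $t\ge m+1$, and hence $h=\chi(z^m)+O(\epsilon_m)$. Over that middle third, $\int g_+\ge K(m+1)/2$. Therefore
$$\alpha(2\pi m+\pi)=\beta(2\pi m)+F(\chi(z^m))+O(\epsilon_m).$$
In the second half-period, by the same estimates, $\alpha$ moves by $O(\epsilon_m)$ and $\beta$ relaxes to within $O(\epsilon_m)$ of it.

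The errors thus add without amplification. For a large $K$ that does not depend on the program, induction shows that $\beta$ stays within $\frac14$ of the segment $[z^m,z^{m+1}]$ throughout period $m$.

Put $\Gamma=\beta_{\rm out}/(1+\beta_0)$, where $\beta_{\rm out}$ corresponds to the output counters. Then $\Gamma(0)=0$ and $|\Gamma|_\infty\le2$. During round $l$ we have $\Gamma=a(\iota_l)+O(1/l)$.

**Polynomial form and boundedness.** The functions $t$, $\sin t$, $\cos t$, $g_\pm$, $h$, $\alpha$, $\beta$, $(1+\beta_0)^{-1}$ and $\Gamma$ together solve a rational initial value problem $\dot x=Q(x)$, with $Q$ fixed.

Put $\omega_0=(1+|x|^2)^{-1}$ and $\omega=\omega_0x$. Change time by $dt/ds=\omega_0^{\deg Q}\le1$. With the polynomial $\widetilde Q=\omega_0^{\deg Q}Q(\omega/\omega_0)$, we have
$$\frac{d\omega_0}{ds}=-2\omega_0\langle\omega,\widetilde Q\rangle,\qquad\frac{d\omega}{ds}=\omega_0\widetilde Q-2\langle\omega,\widetilde Q\rangle\omega,$$
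and $d\Gamma/ds$ consists of coordinates of $\widetilde Q$. So $(\omega_0,\omega,\Gamma)$ is the required uniformly bounded solution.

Every round lasts at least $2\pi$ in the time $s$. Let $\iota$ pass linearly from $\iota_l$ to $\iota_{l+1}$ during round $l$. ∎

**Proof of Theorem 2.** Part (a) follows from Lemma 7 and Theorem 1, with $B=[-2,2]^j$ and $s_n=\iota(\log\log n)$. Since $P$ is fixed and the initial values are bounded, the fields of Section 4 form a uniform family. So $d$ and $L$ do not depend on the sequence.

In (b), the condition is necessary because $(\mathbb EZ_n)$ is computable. Conversely, let $\alpha\in(0,1)$ be limit-computable, and take the map $L$ for $j=1$. Choose a small rational $\delta>0$ and then a rational $\alpha_0$ such that
$$b=\frac{\alpha-\alpha_0}\delta\in(0,1),\qquad\beta_i=\alpha_0+\delta\,Le_i\in(0,1)\quad\text{for all }i.$$
The number $b$ is limit-computable, so part (a) gives an ergodic urn with $LZ_n\to b$.

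Split every colour into a white and a black version. When versions of $i$ and $j$ are drawn, make a fraction $(\beta_i+\beta_j)/2$ of the added balls of each colour white. After clearing denominators, this is a positive urn. Forgetting the shades recovers the original rule $r$.

The conditional mean of the added vector therefore has a deterministic limit, independent of $U_0$. By the strong law for bounded martingale differences, the new urn is ergodic. Its proportion of white balls tends to $\alpha_0+\delta b=\alpha$. ∎

## 6. Proof of Theorem 3

**Upper bound.** Let $Z,Z'$ be independent copies of the urn, started from $U_0,U_0'$. The urn is ergodic if and only if
$$\forall\,U_0,U_0',k\ \ \exists N\ \ \forall N'\ge N:\qquad\mathbb P\Big(\max_{N\le n,n'\le N'}\|Z_n-Z'_{n'}\|_1>\frac1k\Big)\le\frac1k .$$
Indeed, this says that the two copies converge almost surely to a common limit, and by independence that limit is constant. The probability is a computable rational number, so the condition is $\Pi^0_3$. Uniqueness of the fixed point is decidable, by Tarski's decision procedure for the real field.

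**The reduction.** Every $\Pi^0_3$ set has the form
$$\{e:\text{for every }i,\text{ only finitely many }m\text{ satisfy }\mathcal R(e,i,m)\}$$
with $\mathcal R$ decidable [16, Ch. 14]. Given $e$, enumerate the pairs $(i,m)$. Let the corresponding term of a sequence be $1/(i+1)$ if $\mathcal R(e,i,m)$ holds, and $0$ otherwise. This sequence tends to zero exactly when $e$ is in the set.

Apply Lemma 7 with $j=1$. It remains to compute an urn with one fixed point which is ergodic if $\Gamma\to0$, and almost surely fails to converge otherwise.

Take (15) with $g=\Gamma$. Add variables $v\in\mathbb C=\mathbb R^2$ and $z\in\mathbb R$. Write $\rho=|v|^2$ and $S=(1+\rho+z^2)^E(\rho-\rho^2-z^2)$, and set
$$\dot v=(\mathrm i+S)v,\qquad\dot z=2Sz+\gamma(\rho-q^2z). \tag{17}$$
Let $V(w,v,z)$ be the resulting rational polynomial field.

On the $v$- and $z$-faces of a large cube of half-width $\ell$, we have $S\le-\ell^{2E+2}/2$, and the terms containing $S$ dominate. The $w$-faces are handled as in Section 4. So these fields are inward, and they form a uniform family as $e$ and $\lambda$ vary.

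At a zero of $V$, equation (15) forces $w=0$. Then (17) forces $v=0$, and finally $z=0$. Fix a small $\lambda$. Theorem 4 now gives a positive urn, computable from $e$, with a fixed number of colours and the single fixed point $\Psi(0)$.

Consider a bounded generic solution. Then $\rho>0$, and $u=z/\rho$ satisfies
$$\frac{du}{d\theta}=1-q^2u,\qquad\dot\rho=2(1+\rho+z^2)^E\rho^2\big(1-\rho(1+u^2)\big). \tag{18}$$
By Lemma 5, $q-\Gamma(M\log(\theta/\lambda))\to0$.

**Case 1: $\Gamma\to0$.** Then $q\to0$, so $u\to+\infty$ by (18). As $z$ is bounded, $\rho=z/u\to0$. Now (17) reads
$$\dot z=-2(1+z^2)^Ez^3+o(1),$$
so $z\to0$. Thus the solution tends to $0$. By Theorem 4(b), $Z_n\to\Psi(0)$ almost surely, for every $U_0$.

**Case 2: $\Gamma\not\to0$.** The first equation of (18) gives $|u|=O(\theta)$. By the second, $\rho$ increases whenever $\rho<1/(1+u^2)$. Hence $1/\rho=O(\theta^2)$.

Since $\Gamma$ is Lipschitz, there are $c>0$ and arbitrarily large $\theta_1$ such that $|q|\ge c$ on $[\theta_1,(1+2c)\theta_1]$. On the second half of such an interval, (18) shows that $|u|$ is bounded independently of $\theta_1$. By Lemma 6, this half lasts at least $c'\theta_1^M$ in the time $t$, for some $c'>0$.

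Suppose that $\rho\to0$. For large $\theta_1$ we would then have $\rho(1+u^2)\le\frac12$ on this half, and (18) would give $d(1/\rho)/dt\le-1$ throughout it. This is impossible, because $1/\rho$ is positive, starts at $O(\theta_1^2)$, and $M>2$.

So the solution does not tend to $0$. By Theorem 4(a), almost surely $LZ_n\not\to0=L\Psi(0)$. By the limit set theorem, $Z_n$ can converge only to a fixed point, and $\Psi(0)$ is the only one. Hence $Z_n$ almost surely fails to converge, for every $U_0$. ∎
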